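\documentclass[11pt]{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}
\newcommand{\etal}{\textit{et~al.}}

\title{A Subgraph for the Day After}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Given any weighted graph $G$ on $n$ vertices, and integers
    $k,f\geq 1$, we construct a subgraph $H$ with
    \[
        \Of\bigl(k^4 f^{1-1/k} n^{1+1/k}\bigr)
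    \]
    edges that remains a $(2k-1)$-spanner, outside a small set of
    harmed vertices, under failures of \emph{unbounded} size. An
    adversary who knows $H$ may delete any vertices and any edges. The
    first $f$ edges of $H$ that each surviving vertex loses do no
    harm, and beyond that at most one vertex is harmed per $2f$ lost
    edges. In particular, deleting any set $F$ of edges harms at most
    $|F|/f$ vertices. For every fixed $k$ the size is optimal, without
    assuming the girth conjecture, and it equals the best known size
    for withstanding just $f$ vertex failures. The construction is a
    deterministic greedy algorithm. Its output also routes every
    matching of $G$ with stretch $2k-1$ and constant congestion.

    We also prove that an attack cannot be measured by its number of
    vertices instead. If every failed vertex may harm
    $2^{\sqrt{\log n}}$ others, then $n^{2-o(1)}$ edges are still
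    needed, even for connectivity. Together, these results answer the
    question of Buchin, Har-Peled and Ol\'ah about reliable spanners
    that are subgraphs of a given graph.
\end{abstract}

\section{Introduction}

\paragraph{Spanners.}
Let $G$ be a graph with $n$ vertices and positive edge weights, and
let $\dist_G$ be its shortest path distance. A subgraph $H$ is a
\emphi{$t$-spanner} of $G$ if $\dist_H(p,q)\leq t\cdot\dist_G(p,q)$
for all vertices $p,q$. The number $t$ is the \emphi{stretch}, and the
number of edges of $H$ is its \emphi{size}. Alth\"ofer
\etal~\cite{addjs} proved that every graph has a $(2k-1)$-spanner of
size $\Of(n^{1+1/k})$. This is optimal under the girth conjecture of
Erd\H{o}s.

\paragraph{Fault tolerant spanners.}
A spanner is \emph{$f$-fault tolerant} if it keeps its stretch when
any $f$ vertices or edges are deleted from both $G$ and $H$
\cite{lns,clpr}. Bodwin and Patel~\cite{bp} showed that
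$\Of(f^{1-1/k}n^{1+1/k})$ edges suffice for stretch $2k-1$. Bodwin,
Haeupler and Parter~\cite{bhp} obtained the same size, times a factor
exponential in $k$, for \emph{degree faults}. There, any set of edges
may fail, provided that no vertex loses more than $f$ of them. Parter
and Tzalik~\cite{pt} added vertex faults to this model.

These definitions promise nothing once the budget $f$ is exceeded, and
the collapse can be total. Take two cliques of size $n/2$ joined by a
perfect matching. The cliques and $f+1$ of the matching edges form an
$f$-fault tolerant $3$-spanner. Deleting these $f+1$ edges cuts the
spanner in half, although $G$ is barely affected.

\paragraph{Reliable spanners.}
Bose \etal~\cite{bdms} proposed to allow failures of any size, and to
bound the number of additional vertices that they harm. A graph $H$ on
the points of a metric space is a \emphi{$\vartheta$-reliable
   $t$-spanner} if, for every set $B$ of failed points, there is a set
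$S$ of at most $\vartheta|B|$ harmed points, such that $H\setminus B$
has stretch $t$ for all pairs outside $B\cup S$. Buchin, Har-Peled and
Ol\'ah~\cite{bho} built such spanners in $\mathbb{R}^d$, with stretch
$1+\eps$ and near-linear size. Filtser and Le~\cite{fl} extended this
to doubling metrics. For general metrics, Har-Peled, Mendel and
Ol\'ah~\cite{hmo} obtained stretch $\Of(k^2)$ with about $n^{1+1/k}$
edges.

\paragraph{Reliable subgraphs.}
All these constructions are free to connect any two points. Buchin
\etal~\cite{bho} asked what can be done if the edges must come from a
given graph $G$. Filtser and Le~\cite{fl} considered the following
formulation: two unharmed vertices that are connected in
$G\setminus B$ must be connected in $H\setminus B$. They showed that
it requires $\Omega(n^2)$ edges.

Two things in this formulation can be changed. First, the harmed
vertices can be discounted in $G$ as well, so that $H$ is not required
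to compete with paths that run through them. In a metric space this
makes no difference, since a direct edge is a shortest path. Second,
an attack can be measured by the number of links it destroys. We show
that the first change alone does not help. With both, reliability
comes at the same size as ordinary fault tolerance.

\subsection{Our results}

We call a spanner \emphi{$f$-graceful} if, under every attack, the
number of harmed vertices is at most
\[
    \frac{1}{2f}\sum_{v\text{ survives}}
    \max\bigl(0,\ (\text{number of edges of $H$ that $v$ loses})-f\bigr).
\]
See Definition~\ref{def:graceful}. Such a spanner tolerates $f$
faults, and degree faults, with no harm at all. Past that point the
harm grows at most linearly, with slope $1/(2f)$.

\begin{enumerate}[label=(\Alph*)]
    \item \textbf{Graceful spanners for all graphs.}  Every weighted
    graph has an $f$-graceful $(2k-1)$-spanner of size
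    $\Of(k^4f^{1-1/k}n^{1+1/k})$, and it can be computed
    deterministically in polynomial time. Thus, deleting any set $F$
    of edges harms at most $|F|/f$ vertices. Deleting any set $B$ of
    vertices harms at most $1/(2f)$ vertices per edge of $H$ that
    leaves $B$. See Theorem~\ref{thm:main}.

    \item \textbf{Routing at the girth bound.}  The same subgraph
    routes every subgraph of $G$ of maximum degree $\Delta$, with
    stretch $2k-1$ and edge congestion $1+\Delta/(16f)$. For $f=1$ and
    fixed $k$, this is a spanner of the classical size
    $\Of(n^{1+1/k})$ that can carry any matching of $G$ with constant
    congestion. See Theorem~\ref{thm:route}.

    \item \textbf{A matching lower bound.}  The bound
    $f^{1-1/k}n^{1+1/k}$ cannot be improved, even if only edges fail
    and $|F|/f$ vertices may always be harmed. This holds for every
    $k$, unconditionally. See Theorem~\ref{thm:tight}.

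    \item \textbf{Counting failed vertices does not work.}  Some
    graphs have no subgraph of size less than
    $n^{2-\Of(1/\log\log n)}$ that preserves connectivity while
    harming at most $2^{\sqrt{\log n}}|B|$ vertices, even when harmed
    vertices are discounted in $G$. See Theorem~\ref{thm:vertex}.

    The same graphs show that vertex failures are more expensive than
    the girth bound in metric spaces too. For some
    $\vartheta=n^{-o(1)}$, a $\vartheta$-reliable $(2k+1)$-spanner may
    need $n^{1+1/k-o(1)}$ edges, while $\Of(n^{1+1/(k+1)})$ suffice
    without failures. The previous lower bound for this stretch was
    $\Omega(n^{1+1/(2k+1)})$, for constant $\vartheta$~\cite{hmo}. See
    Theorem~\ref{thm:metric}.
\end{enumerate}

\paragraph{Moving mass.}
In our construction each vertex holds, for each $j\leq k$, about one
unit of mass spread over walks with $j$ edges. A vertex gets its walks
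by extending the walks of a neighbor. The main idea is that this mass
is \emph{moved} and not copied: the neighbor gives it up, and must add
new edges to replace it. Consequently, the total mass that ever relies
on one edge is small, however the edge is placed in the graph. Mass
only moves toward longer walks, and this bounds the size.

\paragraph{Closest earlier work.}
Growing paths level by level goes back to the clustering of Baswana
and Sen~\cite{bs}. Parter~\cite{parter} and Parter \etal~\cite{ppst}
made it fault tolerant by keeping, at each vertex, a collection of
paths that is well spread. Our pools are a fractional relative of
these collections. Being well spread at each vertex handles a bounded
number of faults. It does not stop many vertices from depending on the
same few edges, and this is what moving the mass prevents. The special
case of~(A) in which nothing is harmed recovers the size bounds
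of~\cite{bp,bhp} for fixed $k$.

Harm proportional to the number of deleted edges is familiar from
expander pruning~\cite{sw}. Chuzhoy and Parter~\cite{cp} used
decompositions into low-diameter routers to maintain fault tolerant
spanners and low-congestion spanners dynamically. Their stretch is at
least polynomial in $k$ for size $n^{1+\Of(1/k)}$. We are not aware of
an earlier construction that achieves~(A) or~(B) with the optimal
stretch and size.

The lower bound~(C) uses a blown-up graph in the style of
Wenger~\cite{wenger}. Bodwin and Lopez~\cite{bl} recently proved an
unconditional lower bound for degree faults, also by blowing up a base
graph. The graph in~(D) is the geometric construction of Alon, Moitra
and Sudakov~\cite{ams}, with their matchings playing the role of our
vertices. It is a \emph{matching contractor} in the sense of Assadi
\etal~\cite{abllw}, who introduced such graphs to study load
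balancing.

\section{Preliminaries}

\subsection{Problem definition and notations}

Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices
and positive edge weights, and $k$ and $f$ are positive integers. A
subgraph always contains all of $V$. We write $[q]=\{1,\dots,q\}$.

An \emphi{attack} is a pair $\Att=(B,F)$, with $B\subseteq V$ and
$F\subseteq E$. A vertex \emphi{survives} if it is not in $B$. An edge
survives if it is not in $F$ and both its endpoints survive. For a
subgraph $H$, let $H\setminus\Att$ be the graph of its surviving
vertices and edges.

\begin{definition}
    For a surviving vertex $v$, let $\ell(v)$ be the number of edges
    of $H$ at $v$ that do not survive. The \emphi{excess} of the
    attack is
    $\ex_f(H,\Att)=\sum_{v\in V\setminus B}\max\bigl(0,\ell(v)-f\bigr)$.
\end{definition}

\begin{definition}[Graceful spanner]
    \label{def:graceful}
    A subgraph $H$ of $G$ is an \emphi{$f$-graceful $t$-spanner} if,
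    for every attack $\Att=(B,F)$, there is a set
    $S\subseteq V\setminus B$ of \emphi{harmed} vertices, such that
    $|S|\leq \ex_f(H,\Att)/(2f)$, and
    \begin{equation}
        \label{eq:stretch}
        \dist_{H\setminus\Att}(p,q)\leq
        t\cdot\dist_{(G\setminus\Att)\setminus S}(p,q)
        \qquad\text{for all } p,q\in V\setminus(B\cup S).
    \end{equation}
\end{definition}

To prove \eqref{eq:stretch}, it suffices to show that the endpoints of
every edge $e$ of $(G\setminus\Att)\setminus S$ are joined in
$H\setminus\Att$ by a walk of length at most $t$ times the weight of
$e$. Such walks can then be concatenated along a shortest path.

Three kinds of attack illustrate the definition.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
    \item If no surviving vertex loses more than $f$ edges, for
    example if $|B|+|F|\leq f$, then $S=\varnothing$.
    \item If $B=\varnothing$, then the excess is at most $2|F|$, so
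    $|S|\leq|F|/f$.
    \item If $F=\varnothing$, then the excess is at most the number of
    edges of $H$ between $B$ and $V\setminus B$. Edges inside the
    destroyed region are not counted.
\end{enumerate}

\section{Building a graceful spanner}

\subsection{The construction}

\paragraph{Parameters.}
Set
\[
    \Lambda=128k^2f,\qquad
    \Gamma=\bigl\lceil(4n/\Lambda)^{1/k}\bigr\rceil,\qquad
    \eta=\frac{1}{\Lambda\Gamma},\qquad
    \delta=\frac{1}{2k},\qquad
    c_j=\frac{1}{\Lambda\Gamma^{j}}\quad (j=1,\dots,k).
\]
The numbers $c_j$ are the \emphi{caps}. We will use that
\begin{equation}
    \label{eq:params}
    c_1=\eta,\qquad c_{j-1}=\Gamma c_j,\qquad c_k\leq\frac{1}{4n},\qquad
    \eta\Gamma=\frac1\Lambda\leq\frac12,\qquad 2\eta\leq\delta\leq\frac12 .
\end{equation}

\paragraph{Pools.}
The algorithm maintains a subgraph $H$, which initially has no edges.
For every vertex $v$ and every \emphi{level} $j\in\{0,\dots,k\}$, it
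also maintains a \emphi{pool} $\mu_v^j$. This is an assignment of
nonnegative masses to the walks in $H$ that start at $v$ and have
exactly $j$ edges. For a pool $\mu$, we write
\begin{itemize}[itemsep=0pt]
    \item $|\mu|$ for its total mass,
    \item $\mu(z)$ and $\mu(Z)$ for the mass of the walks that end at
    the vertex $z$, or in the vertex set $Z$, and
    \item $\mu[D]$ for the mass of the walks that use at least one
    edge of the edge set $D$.
\end{itemize}
A pool is \emphi{full} if $|\mu|\geq1$. The pool $\mu_v^0$ gives mass
one to the trivial walk at $v$, and it never changes. All the other
pools start out empty.

\paragraph{Constructing the graph $H$.}
Scan the edges of $G$ by nondecreasing weight. For each edge $e$, do
the following.
\begin{enumerate}[label=(\Alph*)]
    \item Let $j\geq1$ be the smallest level at which the pool of some
    endpoint of $e$ is not full. Call this endpoint $v$ (choose either
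    one if both qualify), and call the other endpoint $u$. Observe
    that $\mu_u^{j-1}$ is full.

    \item Let $Z=\{z\in V \mid \mu_v^j(z)\geq c_j\}$. If
    $\mu_u^{j-1}(Z)\geq\delta$, then \emphi{skip} $e$ and change
    nothing.

    \item Otherwise, add $e$ to $H$, and call $v$ the \emphi{owner} of
    $e$. For every walk $\gamma$ of $\mu_u^{j-1}$ that ends outside
    $Z$, put in $\mu_v^j$ the walk consisting of $e$ followed by
    $\gamma$, with $\eta$ times the mass of $\gamma$. These new walks
    form the \emphi{deposit} of $e$. Finally, if $j\geq2$, multiply
    the whole pool $\mu_u^{j-1}$ by $1-\eta$.
\end{enumerate}
By induction, a walk in a pool traverses each of its edges starting
from the owner of that edge.

\subsection{Analysis}

\subsubsection{Bounding the size}

\begin{lemma}
    \label{lem:inv}
    At all times, for all vertices $v,z$ and all levels $j\geq 1$, we
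    have that
    \textup{(I)} $|\mu_v^j|\leq1+2\eta\leq 2$,
    \textup{(II)} $\mu_v^j(z)\leq2c_j$, and
    \textup{(III)} $\mu_v^k$ is not full.
    In particular, step \textup{(A)} always finds a level $j\leq k$.
    Moreover, no edge is skipped at level one.
\end{lemma}

\begin{proof}
    We use induction on the number of scanned edges. Scaling a pool by
    $1-\eta$ preserves the bounds, so consider a deposit in $\mu_v^j$
    made by an edge $e=uv$.

    Before the deposit $|\mu_v^j|<1$, and the deposit has mass at most
    $\eta|\mu_u^{j-1}|\leq2\eta$. This proves~(I).

    If $j=1$, the deposit is the single walk $e$, with mass $\eta$.
    Since $G$ is simple, no other edge ever contributes to
    $\mu_v^1(u)$. Hence $\mu_v^1(u)\leq\eta=c_1$. This also shows that
    $\mu_v^1(u)=0$ before $e$ is scanned. Therefore $u\notin Z$ and
    $\mu_u^0(Z)=0$, so an edge at level one is never skipped.

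    If $j\geq2$, then $\mu_v^j(z)$ grows only when $z\notin Z$, that
    is, only when it is less than $c_j$. It grows by at most
    $\eta\cdot2c_{j-1}=2\eta\Gamma c_j\leq c_j$. This proves~(II).

    Finally, (II) gives $|\mu_v^k|\leq2nc_k\leq1/2$, which is~(III).
\end{proof}

\begin{lemma}
    \label{lem:size}
    The graph $H$ has $\Of(k^4f^{1-1/k}n^{1+1/k})$ edges.
\end{lemma}

\begin{proof}
    Consider the potential $\Phi=\sum_{v}\sum_{j=1}^k j\,|\mu_v^j|$.
    It starts at zero, and it never exceeds $k(k+1)n$, by
    Lemma~\ref{lem:inv}. Suppose that an edge is added at level $j$,
    and let $\sigma=|\mu_u^{j-1}|\geq1$. The deposit has mass
    \begin{equation}
        \label{eq:deposit}
        \eta\bigl(\sigma-\mu_u^{j-1}(Z)\bigr)\geq\eta(\sigma-\delta)
        \geq\eta\sigma(1-\delta).
    \end{equation}
    The scaling decreases $\Phi$ by $(j-1)\eta\sigma$. Altogether,
    $\Phi$ increases by at least
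    \[
        \eta\sigma\bigl(j(1-\delta)-(j-1)\bigr)=\eta\sigma(1-j\delta)\geq\eta/2 .
    \]
    Hence $H$ has at most $2k(k+1)n\Lambda\Gamma$ edges. If
    $\Lambda\leq4n$, then $\Gamma\leq2(4n/\Lambda)^{1/k}$, and so
    $\Lambda\Gamma=\Of(k^2f^{1-1/k}n^{1/k})$. If $\Lambda>4n$, then
    already $|E|\leq n^2\leq\Lambda^{1-1/k}n^{1+1/k}$.
\end{proof}

\subsubsection{Routing a skipped edge}

Next, we replace each skipped edge by a random walk whose distribution
is dominated by two pools.

\begin{lemma}
    \label{lem:route}
    Suppose that $e=uv$ is skipped at level $j$, and consider the
    pools $\mu_u^{j-1}$ and $\mu_v^j$ at that moment. There is a
    random walk $R_e$ in $H$ from $u$ to $v$, which consists of a walk
    of $\mu_u^{j-1}$ followed by a reversed walk of $\mu_v^j$, such
    that for every set $D$ of edges,
    \[
        \Pr[R_e\text{ uses an edge of }D]\leq
        4k\Gamma\bigl(\mu_u^{j-1}[D]+\mu_v^j[D]\bigr).
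    \]
    The walk $R_e$ has at most $2k-1$ edges, none of them heavier
    than $e$.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:inv}, we have $2\leq j\leq k$. Among the walks
    of $\mu_u^{j-1}$ that end in $Z$, choose a walk $\gamma$ with
    probability proportional to its mass. Let $z$ be its last vertex.
    Among the walks of $\mu_v^j$ that end at $z$, choose a walk
    $\gamma'$ in the same way. Let $R_e$ be $\gamma$ followed by the
    reverse of $\gamma'$. It has $2j-1$ edges, all scanned before $e$.

    Since $\mu_u^{j-1}(Z)\geq\delta$, the probability that $\gamma$ is
    a given walk is at most $1/\delta=2k\leq 4k\Gamma$ times the mass
    of that walk. Now fix a walk of $\mu_v^j$ that has mass $a$ and
    ends at $z\in Z$. The probability that $\gamma'$ is this walk is
    \[
        \frac{\mu_u^{j-1}(z)}{\mu_u^{j-1}(Z)}\cdot\frac{a}{\mu_v^j(z)}
        \leq\frac{2c_{j-1}}{\delta}\cdot\frac{a}{c_j}=4k\Gamma a,
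    \]
    by Lemma~\ref{lem:inv}(II) and the definition of $Z$. Summing over
    the walks that use an edge of $D$ proves the claim.
\end{proof}

\subsubsection{Bounding the damage to the pools}

We need two bounds on the mass that failed edges can destroy. The
first applies to failures that are spread out, and holds for every
single pool.

\begin{lemma}
    \label{lem:local}
    Let $D$ be a set of edges of $H$, such that every vertex owns at
    most $f$ edges of $D$. Then $\mu_v^j[D]\leq7kf\eta$ at all times,
    for all $v$ and $j$.
\end{lemma}

\begin{proof}
    Let $b_0=0$ and $b_j=2f\eta+(1+2/k)b_{j-1}$. We prove by induction
    on $j$ that $\mu_v^j[D]\leq b_j$, for all $v$ and at all times.
    The case $j=0$ is clear.

    At any moment $\mu_v^j=\sum_i\theta_i\nu_i$, where $\nu_i$ is the
    $i$th deposit made in this pool, and $\theta_i\in(0,1]$ is the
    product of the scalings applied to the pool since then. By
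    \eqref{eq:deposit}, we have $|\nu_i|\geq\eta(1-\delta)$. With
    Lemma~\ref{lem:inv}(I) and \eqref{eq:params}, this gives
    \[
        \sum_i\theta_i\eta\leq\frac{|\mu_v^j|}{1-\delta}
        \leq\frac{1+\delta}{1-\delta}=1+\frac{2}{2k-1}\leq1+\frac2k .
    \]
    The deposits are made by distinct edges owned by $v$. At most $f$
    of these edges are in $D$, and each of their deposits has mass at
    most $2\eta$. A walk of any other deposit uses $D$ only if the
    walk that it extends does. By induction, such a deposit has
    $\nu_i[D]\leq\eta b_{j-1}$. Therefore
    $\mu_v^j[D]\leq2f\eta+(1+2/k)b_{j-1}=b_j$.

    It remains to observe that
    $b_j\leq b_k=kf\eta\bigl((1+2/k)^k-1\bigr)\leq(\mathrm{e}^2-1)kf\eta\leq7kf\eta$.
\end{proof}

The second bound applies to arbitrary failures, and holds on average
over the vertices. This is where we use that mass is moved.

\begin{definition}
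    For an edge $h$ of $H$ and a vertex $v$, the \emphi{load}
    $\lambda_v(h)$ is the total mass of the walks that use $h$, summed
    over all the deposits that are ever made in the pools of $v$.
\end{definition}

All the mass of a pool of positive level comes from deposits. Hence,
at all times,
\begin{equation}
    \label{eq:load}
    \mu_v^j[D]\leq\sum_{h\in D}\lambda_v(h).
\end{equation}

\begin{lemma}
    \label{lem:load}
    For every edge $h$ of $H$, we have
    $\sum_{v\in V}\lambda_v(h)\leq2k\eta$.
\end{lemma}

\begin{proof}
    Refer to the mass of the walks that use $h$ as \emph{$h$-mass}.
    Let $a_j$ be the total $h$-mass ever deposited at level $j$, over
    all the vertices, and let $a_0=0$.

    Consider a deposit at level $j$ made by an edge other than $h$. If
    $j=1$, it has no $h$-mass. If $j\geq2$, its $h$-mass is at most
    $\eta\,\mu_u^{j-1}[\{h\}]$. This is exactly the $h$-mass that the
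    same step removes from $\mu_u^{j-1}$. The total $h$-mass ever
    removed from level $j-1$ is at most $a_{j-1}$. So all these
    deposits together contribute at most $a_{j-1}$ to $a_j$.

    The edge $h$ itself makes one deposit, of mass at most $2\eta$, at
    some level $j_0$. Thus $a_j\leq a_{j-1}$ for $j\neq j_0$, and
    $a_{j_0}\leq a_{j_0-1}+2\eta$. It follows that $a_j\leq2\eta$ for
    all $j$, and that
    $\sum_v\lambda_v(h)=\sum_{j=1}^ka_j\leq2k\eta$.
\end{proof}

\subsubsection{The result}

\begin{theorem}
    \label{thm:main}
    For every weighted graph $G$ on $n$ vertices, and all integers
    $k,f\geq1$, the subgraph $H$ is an $f$-graceful $(2k-1)$-spanner
    of $G$ with $\Of(k^4f^{1-1/k}n^{1+1/k})$ edges. It can be computed
    deterministically in polynomial time.
\end{theorem}

\begin{proof}
    The size was bounded in Lemma~\ref{lem:size}. To run the
    algorithm, it is enough to store the numbers $\mu_v^j(z)$, so each
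    edge takes $\Of(n+k)$ arithmetic operations. Since $1/\eta$ is an
    integer, after $i$ insertions these numbers are integer multiples
    of $\eta^{i}$. They therefore have polynomially many bits.

    Fix an attack $\Att=(B,F)$. Let $D$ be the set of edges of $H$
    that do not survive, but whose owner survives. Consider a walk in
    a pool of a surviving vertex, and suppose that some edge of it
    does not survive. The walk reaches the first such edge at a
    surviving vertex, and this vertex is the owner of the edge. So the
    edge is in $D$. In other words, \emph{a walk in a pool of a
       surviving vertex survives if it avoids $D$}.

    For each surviving vertex $v$, put $f$ of the edges of $D$ that it
    owns into a set $D_0$ (or all of them, if there are fewer). Let
    $D_1=D\setminus D_0$. The vertex $v$ owns at most $\ell(v)$ edges
    of $D$, and so $|D_1|\leq\ex_f(H,\Att)$. Define the harmed set to
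    be
    \[
        S=\Bigl\{v\in V\setminus B \Bigm|
        \sum_{h\in D_1}\lambda_v(h)\geq\frac{1}{16k\Gamma}\Bigr\}.
    \]
    By Lemma~\ref{lem:load},
    \[
        |S|\leq16k\Gamma\cdot2k\eta\,|D_1|=\frac{32k^2}{\Lambda}|D_1|
        =\frac{|D_1|}{4f}\leq\frac{\ex_f(H,\Att)}{2f}.
    \]

    Let $e=uv$ be a surviving edge of $G$ with $u,v\notin S$. If $e$
    is in $H$, there is nothing to prove. Otherwise $e$ was skipped.
    By Lemmas~\ref{lem:route} and~\ref{lem:local},
    \[
        \Pr[R_e\text{ uses an edge of }D_0]\leq4k\Gamma\cdot14kf\eta
        =\frac{56k^2f}{\Lambda}<\frac12 .
    \]
    By Lemma~\ref{lem:route}, by \eqref{eq:load}, and since
    $u,v\notin S$,
    \[
        \Pr[R_e\text{ uses an edge of }D_1]<
        4k\Gamma\cdot\frac{2}{16k\Gamma}=\frac12 .
    \]
    Hence some outcome of $R_e$ avoids $D$. Its two parts are walks in
    pools of the surviving vertices $u$ and $v$, so it survives. Its
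    length is at most $2k-1$ times the weight of $e$. This proves
    \eqref{eq:stretch}.
\end{proof}

The walks $R_e$ do not depend on the attack, and they form a routing
scheme.

\begin{theorem}
    \label{thm:route}
    One can assign to every edge $e$ of $G$ a random path $P_e$ in $H$
    between its endpoints, with at most $2k-1$ edges and none heavier
    than $e$, so that the following holds. For every set
    $M\subseteq E$ of maximum degree $\Delta$, and every edge $h$ of
    $H$,
    \[
        \sum_{e\in M}\Pr[h\in P_e]\leq1+\frac{\Delta}{16f}.
    \]
\end{theorem}

\begin{proof}
    If $e$ is in $H$, let $P_e=e$. These edges contribute at most one
    to the sum. If $e=uv$ is skipped, let $P_e$ be a path from $u$ to
    $v$ contained in $R_e$. Lemma~\ref{lem:route} and \eqref{eq:load}
    give
    $\Pr[h\in P_e]\leq4k\Gamma\bigl(\lambda_u(h)+\lambda_v(h)\bigr)$.
    Each vertex is an endpoint of at most $\Delta$ edges of $M$. By
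    Lemma~\ref{lem:load}, the skipped edges contribute at most
    $4k\Gamma\cdot\Delta\cdot2k\eta=\Delta/(16f)$.
\end{proof}

\begin{remark}
    Take $f=1$ and $k=\lceil\log n\rceil$, so that $H$ has
    $\Of(n\log^4n)$ edges. For $\eps\in(0,1)$, all but $\eps n$ of the
    vertices have degree $\Of(\eps^{-1}\log^4n)$ in $H$. Suppose that
    the remaining $\eps n$ vertices are protected from failure. Then
    every set $B$ of failed vertices harms only
    $\Of(|B|\,\eps^{-1}\log^4n)$ others. Section~\ref{sec:vertex}
    shows that no such bound is possible without protection.
\end{remark}

\section{A matching lower bound}

The following bound uses only edge failures. It also does not use the
requirement that degree faults do no harm.

\begin{theorem}
    \label{thm:tight}
    For all $k,f\geq1$ and $n\geq2f(2k)^k$, there is an unweighted
    graph $G$ on $n$ vertices with the following property. Suppose
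    that $H\subseteq G$, and that for every attack $(\varnothing,F)$
    there is a set $S$, with $|S|\leq|F|/f$, that satisfies
    \eqref{eq:stretch} for $t=2k-1$. Then $H$ has at least
    $f^{1-1/k}n^{1+1/k}/32$ edges.
\end{theorem}

\begin{proof}
    Let $r=(n/2f)^{1/k}\geq2k$. By Bertrand's postulate, there is a
    prime $q$ with $r/2<q\leq r$. In particular, $q>k$. For
    $a\in\mathbb{F}_q$, let $\phi(a)=(a,a^2,\dots,a^k)$. Form a
    bipartite graph whose two sides are copies of $\mathbb{F}_q^k$.
    For every $x$ and $a$, join $x$ on the left to $x+\phi(a)$ on the
    right by an edge of \emph{color} $a$. Replace every vertex by $f$
    copies, and every edge by a complete bipartite graph of the same
    color. The result has $2fq^k\leq n$ vertices. Let $G$ consist of
    as many disjoint copies of it as fit, together with isolated
    vertices. At least $n/2$ vertices of $G$ have degree $qf$, so
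    $|E|\geq qfn/4$.

    We claim that a walk with at most $2k-1$ edges, between the
    endpoints of an edge of color $a$, must use color $a$. Such a walk
    has $2j-1$ edges for some $j\leq k$. Starting from the left, let
    its colors be $b_1,a_2,b_2,\dots,a_j,b_j$. Then
    \[
        \phi(b_1)+\dots+\phi(b_j)=\phi(a)+\phi(a_2)+\dots+\phi(a_j).
    \]
    Thus the multisets $\{b_1,\dots,b_j\}$ and $\{a,a_2,\dots,a_j\}$
    have the same first $j$ power sums. As $q>j$, Newton's identities
    imply that they are equal. So $a=b_i$ for some $i$, as claimed.

    Let $E_a$ be the set of edges of color $a$, and attack with
    $F=E_a\cap E(H)$. By the claim, $S$ contains an endpoint of every
    edge of $E_a\setminus F$. A vertex meets at most $f$ edges of
    $E_a$, so $|E_a|-|F|\leq f|S|\leq|F|$. Hence $H$ contains at least
    half of the edges of each color. Its size is at least
    $qfn/8\geq rfn/16\geq f^{1-1/k}n^{1+1/k}/32$.
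\end{proof}

\section{Counting failed vertices instead of lost edges}
\label{sec:vertex}

In this section only vertices fail, and the harm is compared to
$|B|$.

\begin{definition}
    A subgraph $H$ of $G$ has \emphi{loss rate} $\lambda$ if, for
    every $B\subseteq V$, there is a set $S$ with
    $|S|\leq\lambda|B|$, such that any two vertices that are connected
    in $G\setminus(B\cup S)$ are also connected in $H\setminus B$.
\end{definition}

This is a weak requirement. It places no bound on the stretch, and
$\lambda$ may be much larger than one.

\subsection{The construction}

We want a dense graph that splits into matchings, such that deleting a
few vertices leaves one side of a chosen matching with no other edges.
The calculation is that of Alon \etal~\cite{ams}.

\begin{lemma}
    \label{lem:graph}
    Let $q\geq2$ and $m\geq2q^4$ be integers, and set $Q=[q]^m$ and
    $\beta=2\exp(-2m/q^4)\leq1/16$. There is a bipartite graph $G$
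    with sides $Q$ and $R$, and with at most $2(28q)^m$ vertices,
    whose edges are partitioned into matchings $M_c$, for $c\in Q$. If
    $B_c\subseteq Q$ denotes the set of vertices of $Q$ not covered by
    $M_c$, then
    \begin{enumerate}[label=\textup{(\Roman*)},itemsep=0pt]
        \item $\sum_{c}|B_c|\leq\beta|Q|^2$, and so $G$ has at least
        $(1-\beta)|Q|^2$ edges, and
        \item if $xy\in M_c$ and $y\in R$, then all the neighbors of
        $y$ other than $x$ are in $B_c$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The number of vectors $v\in\mathbb{Z}^m$ with $\|v\|^2\leq2m$ is
    at most
    \[
        \sum_{v\in\mathbb{Z}^m}\mathrm{e}^{2m-\|v\|^2}
        =\Bigl(\mathrm{e}^2\sum_{i\in\mathbb{Z}}\mathrm{e}^{-i^2}\Bigr)^m\leq14^m .
    \]
    A greedy coloring therefore gives a map $\chi\colon Q\to[14^m]$,
    such that distinct points $x,x'$ of the same color have
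    $\|x-x'\|^2>2m$.

    Let $\tau$ be the mean of $\|x-c\|^2$, for independent uniform
    $x,c\in Q$. Call a pair $(x,c)$ \emph{typical} if
    $\bigl|\|x-c\|^2-\tau\bigr|\leq m$. The squared distance is a sum
    of $m$ independent terms in $[0,q^2]$. By Hoeffding's inequality,
    at most $\beta|Q|^2$ pairs are not typical.

    Let $R=[2q]^m\times[14^m]$. For each typical pair $(x,c)$, join
    $x$ to $\bigl(x+c,\chi(x)\bigr)$, and put this edge in $M_c$. The
    edge determines the pair, and each $M_c$ is a matching. The set
    $B_c$ consists of those $x$ for which $(x,c)$ is not typical. This
    proves~(I).

    For~(II), let $xy\in M_c$, and let $x'y\in M_{c'}$ with
    $x'\neq x$. Then $x+c=x'+c'$ and $\chi(x)=\chi(x')$. Setting
    $a=x'-c$ and $b=x-x'$, we have $x-c=a+b$ and $x'-c'=a-b$. By the
    parallelogram law,
    \[
        \|x'-c\|^2=\frac{\|x-c\|^2+\|x'-c'\|^2}{2}-\|x-x'\|^2
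        <(\tau+m)-2m .
    \]
    So $(x',c)$ is not typical, that is, $x'\in B_c$.
\end{proof}

Given a large $n$ and a value of $q$, we set
$m=\lfloor\log(n/2)/\log(28q)\rfloor$, and add isolated vertices so
that $G$ has exactly $n$ vertices. The choice
$q=\lfloor(\log n)^{1/10}\rfloor$ gives
$m=\Theta(\log n/\log\log n)$, and then
\begin{equation}
    \label{eq:choice}
    |Q|=q^m\geq\frac{n}{56q\cdot28^m}=n^{1-\Of(1/\log\log n)}
    \qquad\text{and}\qquad
    \frac{1}{4\beta}\geq2^{\sqrt{\log n}} .
\end{equation}

\subsection{Analysis}

\begin{theorem}
    \label{thm:vertex}
    For all large $n$, there is a graph on $n$ vertices in which every
    subgraph with loss rate $2^{\sqrt{\log n}}$ has
    $n^{2-\Of(1/\log\log n)}$ edges. Moreover, for every $\eps>0$
    there is a $\kappa>0$, such that for all large $n$ there is a
    graph on $n$ vertices in which every subgraph with loss rate
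    $n^{\kappa}$ has at least $n^{2-\eps}$ edges.
\end{theorem}

\begin{proof}
    Let $G$ be the graph of Lemma~\ref{lem:graph}, and let $H$ have
    loss rate $\lambda\leq1/(4\beta)$. Attack with $B_c$, and let
    $S_c$ be the harmed set. Consider an edge $xy$ of $M_c$ that is
    not in $H$, with $y\in R$. Both its endpoints survive, and by~(II)
    the vertex $y$ is isolated in $H\setminus B_c$. So $S_c$ contains
    $x$ or $y$. As $M_c$ is a matching, we get
    $|M_c\setminus E(H)|\leq|S_c|\leq\lambda|B_c|$. Summing over $c$
    and using~(I),
    \[
        |E(H)|\geq(1-\beta)|Q|^2-\lambda\beta|Q|^2\geq|Q|^2/2 .
    \]
    The first claim now follows from \eqref{eq:choice}. For the
    second, let $q$ be a large constant. Then
    $|Q|=\Omega\bigl(n^{\log q/\log(28q)}\bigr)$, where the exponent
    tends to one as $q$ grows, and $1/(4\beta)\geq n^{\kappa}$ for
    some $\kappa=\kappa(q)>0$.
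\end{proof}

\begin{remark}
    (A) The attacks $B_c$ do not depend on $H$. Taking expectations,
    the theorem also holds for a random subgraph whose loss is bounded
    only in expectation, against an oblivious adversary.

    (B) Conversely, a polynomial loss rate permits a polynomial
    saving. For $\lambda\leq n$, an $\lceil n/\lambda\rceil$-fault
    tolerant spanner has loss rate $\lambda$, since after a larger
    attack all the vertices may be declared harmed.
\end{remark}

Finally, we allow edges that are not in $G$, as in the original
definition of reliability.

\begin{theorem}
    \label{thm:metric}
    Fix $k\geq1$. For all large $n$, there are a metric space on $n$
    points and a number $\vartheta=n^{-\Of(1/\log\log n)}$, such that
    every $\vartheta$-reliable spanner of this space with stretch less
    than $2k+3$ has $n^{1+1/k-\Of(1/\log\log n)}$ edges.
\end{theorem}

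\begin{proof}
    Take $G$ as in \eqref{eq:choice}, with the metric
    $\min(\dist_G,2k+3)$. Set $\vartheta=|Q|/(2n)$ and
    $\Delta=\bigl(|Q|^2/4n\bigr)^{1/k}\geq2$. We show that such a
    spanner $H$ has more than $|Q|\Delta/16$ edges. Suppose that it
    does not. Then the set $W$ of points whose degree in $H$ exceeds
    $\Delta$ has size at most $|Q|/8$.

    Call an edge of $G$ \emph{close} if its endpoints are joined in
    $H\setminus W$ by a path with at most $k$ edges. There are at most
    $n(\Delta+\dots+\Delta^k)/2\leq n\Delta^k=|Q|^2/4$ close edges.
    By~(I), some $M_c$ has at least $11|Q|/16$ edges that are not
    close. At most $|Q|/8$ of them meet $W$. Let $M$ be the set of the
    others, so that $|M|>|Q|/2$. Delete all the points that $M$ does
    not cover.

    By~(II), the only edges of $G$ between surviving points are those
    of $M$. They are not close, so they are not in $H$. Hence every
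    surviving edge of $H$ has length at least $2$, and it has length
    at least $3$ if it joins $Q$ to $R$. A surviving path between the
    endpoints of an edge of $M$ has at least $k+1$ edges, and one of
    them joins $Q$ to $R$. Its length is thus at least $2k+3$, while
    its endpoints are at distance one. So every edge of $M$ has a
    harmed endpoint. More than $|Q|/2=\vartheta n$ points are harmed,
    a contradiction.
\end{proof}

In particular, no construction for general metrics has stretch $2k+1$
and size $\vartheta^{-\Of(1)}n^{1+1/k-\eps}$, for any $\eps>0$.

\section{Conclusions}

Every weighted graph has a reliable subgraph at the optimal tradeoff
between stretch and size, provided that attacks are measured in lost
edges. If they are measured in failed vertices, some graphs have no
truly subquadratic one. Several questions remain. Our upper and lower
bounds differ by a factor of $k^4$, which matters when $k$ is close to
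$\log n$. The algorithm performs about $n|E|$ arithmetic operations,
and we do not know how to make it near-linear.
Theorem~\ref{thm:metric} needs $\vartheta$ to tend to zero, and we do
not know whether it holds for constant $\vartheta$. Finally, it would
be interesting to know how many edges of $G$ must be added after an
attack to restore stretch $2k-1$ for the harmed vertices as well.

\end{document}
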